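\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\You}{\mathsf{Y}}
\newcommand{\SM}{\mathsf{M}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
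\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of a conjecture of Kuznetsov and Polishchuk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Kuznetsov--Polishchuk block on a Grassmannian is generated by a twist of a part of
Kapranov's exceptional collection. This gives a short proof of A.~Fonarev's theorem that the blocks
along a monotone path form a semi-orthogonal decomposition of the derived category.
\end{abstract}

\maketitle

\section{Introduction}

The first full exceptional collections in derived categories of coherent sheaves were found by
A.~Beilinson~\cite{Bei} on projective spaces and by M.~Kapranov~\cite{Kap} on Grassmannians.
With a view to arbitrary rational homogeneous varieties, A.~Kuznetsov and A.~Polishchuk~\cite{KuzPol}
developed a construction in which irreducible equivariant bundles are grouped into blocks, and each
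block yields an exceptional collection. For the usual Grassmannians they predicted a family of
semi-orthogonal decompositions indexed by paths in a rectangle. The prediction was confirmed by
A.~Fonarev~\cite{Fon}. Our aim is to give a much simpler proof of his theorem, which we now recall.

Let $V$ be a vector space of dimension $n$ over an algebraically closed field $\kk$ of characteristic
zero. Take $0<k<n$, and put $m=n-k$ and $X=\Gr(k,V)$. We write $\CU$ for the tautological subbundle on
$X$, $\CQ=V/\CU$ for the quotient bundle, and $\CO(1)=\det\CU^*\simeq\det\CQ$.
For real $w,h\geq 0$ let $\You_{w,h}$ be the set of Young diagrams with at most $w$ columns and at
most $h$ rows. A point $p=(x,y)$ of the rectangle $\Pi=[0,m]\times[0,k]$ determines a \emph{block}
and a subcategory of the bounded derived category $D^b(X)$:
\[
    \Bl_p=\You_{m-x,y}\times\You_{k-y,x},\qquad
    \CB_p=\left\langle\Sigma^\lambda\CU^*\otimes\Sigma^\mu\CQ\ \mid\ (\lambda,\mu)\in\Bl_p\right\rangle .
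\]
By a \emph{path} we mean the graph $\Gamma\subset\Pi$ of a strictly increasing continuous function
joining $(0,0)$ to $(m,k)$. List from left to right the points of $\Gamma$ that have an integer
coordinate:
\[
    p_i=(x_i,y_i),\quad i=0,\ldots,l,\qquad p_0=(0,0),\quad p_l=(m,k).
\]
Both coordinates of $p_i$ are allowed to be integers.

\begin{theorem}[Fonarev~\cite{Fon}; see {\cite[Conjecture~9.8]{KuzPol}}]\label{thm:main}
    Each path $\Gamma$ gives a semi-orthogonal decomposition
    \[
        D^b(X)=\left\langle\CB_{p_0},\CB_{p_1}(1),\ldots,\CB_{p_l}(l)\right\rangle ,
    \]
    all of whose components are generated by exceptional collections of equivariant vector bundles.
\end{theorem}

To our knowledge the only earlier proof is that of~\cite{Fon}, which is also outlined in the
survey~\cite{FonSurvey}. The generators of $\CB_p$ are in general not exceptional, so that proof begins
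by constructing exceptional bundles as direct images from partial flag varieties. It checks their
properties by a series of Borel--Bott--Weil computations, identifies two constructions of these bundles
through dual collections in the equivariant derived category, and builds staircase complexes out of
them. The complexes are then used to compare different paths.

We change the generators in a more elementary way. Resolving $\Sigma^\mu\CQ$ by Schur functors of $\CU$
shows that, up to a twist, $\CB_p$ is generated by a part of Kapranov's collection. With this
description, each time the path meets a vertical grid line one merely adds further members of a twisted
Kapranov collection to those already obtained. The isomorphism $\Gr(k,V)\simeq\Gr(m,V^*)$ turns
horizontal grid lines into vertical ones. Semi-orthogonality and fullness thus come together, and
Kapranov's theorem, which is used in~\cite{Fon} as well, is the only cohomological input.

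Some features of the argument come from~\cite{Fon}. Diagonal paths serve there as reference paths, the
subcategory generated by a final segment of a path is shown to depend only on its starting point, and
the isomorphism $\Gr(k,V)\simeq\Gr(m,V^*)$ supplies a second family of staircase complexes. It is also
observed there that the blocks along the border of $\Pi$, where one of the two diagrams is empty, come
from Kapranov's collections. The new point is that all blocks do. The exceptional bundles we obtain are
irreducible and in general differ from Fonarev's. (The conjecture in~\cite{KuzPol} also says that the
blocks are ``exceptional'' in a technical sense defined there. This is not part of the statement
in~\cite{Fon}, and we do not consider it.)

Section~\ref{sec:prelim} collects three classical facts. In Section~\ref{sec:bundles} we find the
exceptional collections in the categories $\CB_p$. In Section~\ref{sec:diag} we introduce diagonal
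subcategories and see how they change across a grid line. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:conj}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exceptional collections and semi-orthogonal decompositions}
Angle brackets denote the smallest strictly full triangulated subcategory containing the listed objects
or subcategories, and $\CT(t)$ stands for $\CT\otimes\CO(t)$. An equality
$\CT=\langle\CT_0,\ldots,\CT_l\rangle$ is a \emph{semi-orthogonal decomposition} if
$\Ext^\bullet(\CT_j,\CT_i)=0$ for $j>i$. It is enough to check this vanishing on generators.
Objects $E_0,\ldots,E_l$ form an \emph{exceptional collection} if $\Ext^\bullet(E_i,E_i)=\kk$ and
$\Ext^\bullet(E_j,E_i)=0$ for $j>i$. The collection is \emph{strong} if all $\Ext$ groups between its
members lie in degree zero, and \emph{full} if it generates the ambient category.

\subsection{Young diagrams}
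For a Young diagram $\lambda$ we write $|\lambda|$ for the number of boxes and $\lambda^T$ for the
transpose. A \emph{dominant weight} is a non-increasing sequence $\gamma\in\ZZ^k$, and $\gamma+t$ is the
result of adding $t$ to all its entries. Diagrams with at most $k$ rows are the dominant weights with
non-negative entries. For $\delta\in\You_{m,k}$ and an integer $j\geq 0$ put
\[
    c_j(\delta)=\#\{\,1\leq i\leq k\ \mid\ \delta_i\geq j\,\}.
\]
For $j\geq 1$ this is the height of the $j$-th column. We have $k=c_0\geq c_1\geq\ldots\geq c_{m+1}=0$,
and $\gamma\subseteq\delta$ implies $c_j(\gamma)\leq c_j(\delta)$ for all $j$.

\subsection{Schur functors}
For a dominant weight $\gamma$, let $\Sigma^\gamma\CU^*$ be the bundle associated with $\CU^*$ and the
irreducible representation of $\GL(k)$ of highest weight $\gamma$. Setting
$\gamma^-=(-\gamma_k,\ldots,-\gamma_1)$, one has
\[
    \Sigma^\gamma\CU\simeq\Sigma^{\gamma^-}\CU^*,\qquad
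    (\Sigma^\gamma\CU^*)(t)\simeq\Sigma^{\gamma+t}\CU^*.
\]
The next two lemmas are well known, and we include their short proofs. The first is a weak form of the
decomposition of mixed tensors, for which see~\cite{Koike}. The second is the exactness of a Schur
complex, see~\cite{ABW} or~\cite[Section~2.4]{Weyman}.

\begin{lemma}\label{lm:prod}
    Let $\lambda$ and $\nu$ be Young diagrams with at most $k$ rows. Then
    $\Sigma^\lambda\CU^*\otimes\Sigma^\nu\CU$ is a direct sum of bundles $\Sigma^\gamma\CU^*$ with
    \[
        -\nu_{k+1-j}\leq\gamma_j\leq\lambda_j\quad\text{for all $j$},
    \]
    and $\gamma=\lambda+\nu^-$ occurs exactly once.
\end{lemma}

\begin{proof}
    Let $M$ and $N$ be the irreducible representations of highest weights $\lambda$ and $\nu^-$.
    A highest weight vector of weight $\gamma$ in $M\otimes N$ is a nonzero map $M^*\to N$ commuting
    with the raising operators. Under these operators $M^*$ is generated by its lowest vector, of weight
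    $-\lambda$. This vector therefore has a nonzero image, so $\gamma-\lambda$ is a weight of $N$.
    In the same way, $\gamma-\nu^-$ is a weight of $M$. The inequalities follow, since the weights of $N$
    have non-positive entries and those of $M$ have non-negative entries. Finally, $\lambda+\nu^-$ is the
    highest weight of $M\otimes N$, and its weight space is a line.
\end{proof}

\begin{lemma}\label{lm:res}
    For a Young diagram $\mu$ with $d$ boxes there is an exact sequence
    \[
        0\to C_d\to\ldots\to C_1\to C_0\to\Sigma^\mu\CQ\to 0,
    \]
    where $C_d=\Sigma^{\mu^T}\CU$ and each $C_j$ with $j<d$ is a direct sum of bundles $\Sigma^\nu\CU$
    with $\nu\subsetneq\mu^T$.
\end{lemma}

\begin{proof}
    The $d$-th tensor power of the complex $\CU\to V\otimes\CO$ is a resolution of $\CQ^{\otimes d}$,
    equivariant for the symmetric group $S_d$. Its $j$-th term is induced from the
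    $(S_j\times S_{d-j})$-module $(\CU^{\otimes j}\otimes\mathrm{sgn})\otimes V^{\otimes(d-j)}$.
    Apply the exact functor $\Hom_{S_d}(R_\mu,-)$, where $R_\mu$ is the irreducible representation
    labelled by $\mu$. By Frobenius reciprocity and Schur--Weyl duality, the result is a resolution of
    $\Sigma^\mu\CQ$ with terms
    \[
        C_j=\bigoplus_{\nu\subseteq\mu^T,\ |\nu|=j}\Sigma^\nu\CU\otimes\Sigma^{\mu/\nu^T}V .
    \]
    Here the skew Schur functor $\Sigma^{\mu/\nu^T}V$ is just a vector space, equal to $\kk$ when
    $\nu=\mu^T$.
\end{proof}

\subsection{Vector bundles on Grassmannians}
We use Kapranov's theorem in the following form; for the ordering see also~\cite[Theorem~3.1]{KuzSm}.

\begin{theorem}[Kapranov~\cite{Kap}]\label{thm:kap}
    The bundles $\Sigma^\delta\CU^*$, $\delta\in\You_{m,k}$, taken in any total order refining inclusion,
    form a full strong exceptional collection in $D^b(X)$. In particular, for
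    $\gamma,\delta\in\You_{m,k}$,
    \[
        \Ext^\bullet(\Sigma^\gamma\CU^*,\Sigma^\delta\CU^*)=0\quad\text{unless }\gamma\subseteq\delta.
    \]
\end{theorem}

Given a condition $P$ on diagrams, we abbreviate
\[
    \CK\{P\}=\left\langle\Sigma^\delta\CU^*\ \mid\ \delta\in\You_{m,k}\text{ satisfies }P\right\rangle .
\]

\section{Exceptional bundles}\label{sec:bundles}

Fix $p=(x,y)\in\Pi$. Let $\SM_p$ be the set of dominant weights $\gamma\in\ZZ^k$ such that all entries
lie in $[-x,m-x]$, at most $y$ entries are positive, and at most $k-y$ entries are negative.

If $(\lambda,\mu)\in\Bl_p$, then $\lambda$ has at most $y$ rows, each of length at most $m-x$, while
$\mu^T$ has at most $k-y$ rows, each of length at most $x$. Together they have at most $k$ rows, so we
can form the weight
\[
    [\lambda,\mu]=\lambda+(\mu^T)^-=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu^T_2,-\mu^T_1),
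\]
possibly with no zeros in the middle. The map $(\lambda,\mu)\mapsto[\lambda,\mu]$ is a bijection
$\Bl_p\to\SM_p$: one recovers $\lambda$ from the positive entries and $\mu$ from the negative ones.

\begin{proposition}\label{pr:block}
    For every $p\in\Pi$ one has $\CB_p=\left\langle\Sigma^\gamma\CU^*\mid\gamma\in\SM_p\right\rangle$.
\end{proposition}

\begin{proof}
    Let $(\lambda,\mu)\in\Bl_p$. Tensor the sequence of Lemma~\ref{lm:res} with $\Sigma^\lambda\CU^*$.
    We get a finite resolution of $\Sigma^\lambda\CU^*\otimes\Sigma^\mu\CQ$ by direct sums of bundles
    $\Sigma^\lambda\CU^*\otimes\Sigma^\nu\CU$ with $\nu\subseteq\mu^T$, in which $\nu=\mu^T$ occurs
    exactly once. By Lemma~\ref{lm:prod}, such a bundle splits into summands
    $\Sigma^{[\alpha,\beta]}\CU^*$ with $\alpha\subseteq\lambda$ and $\beta^T\subseteq\nu$. The pair
    $(\alpha,\beta)=(\lambda,\mu)$ appears only for $\nu=\mu^T$, and then exactly once. So the
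    resolution contains a single copy of $\Sigma^{[\lambda,\mu]}\CU^*$, and all its other summands are
    of the form
    \begin{equation}\label{eq:lower}
        \Sigma^{[\alpha,\beta]}\CU^*,\qquad(\alpha,\beta)\in\Bl_p,\quad
        |\alpha|+|\beta|<|\lambda|+|\mu|.
    \end{equation}
    Hence a triangulated subcategory that contains the bundles~\eqref{eq:lower} contains
    $\Sigma^\lambda\CU^*\otimes\Sigma^\mu\CQ$ if and only if it contains $\Sigma^{[\lambda,\mu]}\CU^*$.
    By induction on $d$, these two families of bundles, taken over the pairs in $\Bl_p$ with
    $|\lambda|+|\mu|\leq d$, generate the same subcategory. For large $d$ this is the claim.
\end{proof}

\begin{corollary}\label{cor:block}
    The bundles $\Sigma^\gamma\CU^*$, $\gamma\in\SM_p$, ordered lexicographically, form a strong
    exceptional collection generating $\CB_p$. If $x$ is an integer, then
    \begin{equation}\label{eq:block}
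        \CB_p(x)=\CK\{c_{x+1}\leq y\leq c_x\}.
    \end{equation}
\end{corollary}

\begin{proof}
    For $\gamma\in\SM_p$ the weight $\delta=\gamma+\floor{x}$ belongs to $\You_{m,k}$. Thus the twist by
    $\CO(\floor{x})$ takes our bundles to a part of the collection of Theorem~\ref{thm:kap}.
    If $x$ is an integer, the entries of a dominant weight $\gamma$ lie in $[-x,m-x]$ exactly when
    $\delta\in\You_{m,k}$. In that case $\gamma$ has $c_{x+1}(\delta)$ positive entries and
    $k-c_x(\delta)$ negative ones, which gives~\eqref{eq:block}.
\end{proof}

If the $y$-axis is drawn downwards, the condition in~\eqref{eq:block} says that the border of $\delta$
passes through $p$.
\begin{center}
\begin{tikzpicture}[xscale=0.6,yscale=-0.6]
    \fill [gray!30] (4,0) -- (7,0) -- (7,1) -- (5,1) -- (5,2) -- (4,2) -- cycle;
    \fill [gray!30] (4,2) -- (3,2) -- (3,3) -- (2,3) -- (2,4) -- (1,4) -- (1,5) -- (4,5) -- cycle;
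    \draw (0,0) rectangle (8,5);
    \draw [dashed] (4,0) -- (4,5);
    \draw [very thick] (8,0) -- (7,0) -- (7,1) -- (5,1) -- (5,2) -- (3,2) -- (3,3)
        -- (2,3) -- (2,4) -- (1,4) -- (1,5) -- (0,5);
    \fill (4,2) circle [radius=0.14];
    \node at (4.45,2.5) {$p$};
    \node at (1.6,1.4) {$\delta$};
    \node at (4.8,0.55) {$\lambda$};
    \node at (3.1,4.2) {$\mu^T$};
    \node at (-0.9,0) {$(0,0)$};
    \node at (9.1,5) {$(m,k)$};
\end{tikzpicture}
\end{center}

\begin{example}
    On $\Gr(2,4)$ the category $\CB_{(1,1)}$ is defined by the generators $\CO$, $\CU^*$, $\CQ$ and
    $\CU^*\otimes\CQ$. Corollary~\ref{cor:block} replaces them with the exceptional collection
    $\CU$, $\CO$, $S^2\CU^*(-1)$, $\CU^*$.
\end{example}

\section{Diagonal subcategories}\label{sec:diag}

For a point $(a,b)\in\Pi$ with integer coordinates, define the \emph{diagonal subcategory}
\begin{equation}\label{eq:diag}
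    \CA_{a,b}=\left\langle\CB_{(a-t,b-t)}(-t)\ \mid\ t=0,1,\ldots,\min(a,b)\right\rangle .
\end{equation}
This definition treats $\CU^*$ and $\CQ$ alike. The next lemma describes the same category in terms of
$\CU^*$ alone. Its proof is the classical sorting of Young diagrams by their Durfee rectangles.

\begin{lemma}\label{lm:diag}
    One has $\CA_{a,b}(a)=\CK\{c_{a+1}\leq b\}$. In particular, $\CA_{m,k}=D^b(X)$.
\end{lemma}

\begin{proof}
    By~\eqref{eq:block}, the category $\CA_{a,b}(a)$ is generated by the bundles $\Sigma^\delta\CU^*$,
    $\delta\in\You_{m,k}$, such that
    \begin{equation}\label{eq:durfee}
        c_{a-t+1}(\delta)\leq b-t\leq c_{a-t}(\delta)\quad\text{for some integer }0\leq t\leq\min(a,b).
    \end{equation}
    This condition implies $c_{a+1}\leq c_{a-t+1}\leq b$. Conversely, suppose that $c_{a+1}\leq b$.
    Then the left inequality in~\eqref{eq:durfee} holds for $t=0$. Take the largest $t\leq\min(a,b)$ for
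    which it holds. If $t<\min(a,b)$, maximality gives $c_{a-t}>b-t-1$, which is the right inequality.
    If $t=a$ the right inequality holds because $c_0=k$, and if $t=b$ it is trivial.

    The last assertion follows from Theorem~\ref{thm:kap}, since every diagram satisfies
    $c_{m+1}\leq k$.
\end{proof}

\begin{proposition}\label{pr:step}
    Let $p=(x,y)\in\Pi$ have positive coordinates, at least one of which is an integer. Then there is a
    semi-orthogonal decomposition
    \begin{equation}\label{eq:step}
        \CA_{\floor{x},\floor{y}}=\left\langle\CA_{\ceil{x}-1,\ceil{y}-1}(-1),\ \CB_p\right\rangle .
    \end{equation}
\end{proposition}

\begin{proof}
    Suppose first that $x$ is an integer. For an integer $c$, the inequality $c\leq\floor{y}$ means
    $c\leq y$, and $c\leq\ceil{y}-1$ means $c<y$. So, by Lemma~\ref{lm:diag} and~\eqref{eq:block}, the
    twist of~\eqref{eq:step} by $\CO(x)$ reads
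    \[
        \CK\{c_{x+1}\leq y\}=\big\langle\,\CK\{c_x<y\},\ \CK\{c_{x+1}\leq y\leq c_x\}\,\big\rangle .
    \]
    The two sides have the same generators, because $c_{x+1}\leq c_x$. If
    $c_x(\delta)<y\leq c_x(\gamma)$, then $\gamma\not\subseteq\delta$, so
    $\Ext^\bullet(\Sigma^\gamma\CU^*,\Sigma^\delta\CU^*)=0$ by Theorem~\ref{thm:kap}. This is the
    required semi-orthogonality.

    Now suppose that $y$ is an integer. Regard $X$ as $\Gr(m,V^*)$, and mark with a prime everything
    attached to this presentation. Then $\Pi'=[0,k]\times[0,m]$ and
    \[
        (\CU')^*=\CQ,\qquad\CQ'=\CU^*,\qquad\CO'(1)=\det\CQ\simeq\CO(1).
    \]
    For any $(u,v)\in\Pi$, the block $\Bl'_{(v,u)}=\You_{k-v,u}\times\You_{m-u,v}$ is $\Bl_{(u,v)}$ with
    its two factors interchanged. Hence $\CB'_{(v,u)}=\CB_{(u,v)}$ by the original definition of these
    categories, and then $\CA'_{b,a}=\CA_{a,b}$ by~\eqref{eq:diag}. Therefore~\eqref{eq:step} is the case
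    already proved, applied to $\Gr(m,V^*)$ and the point $(y,x)$.
\end{proof}

\section{Conjecture of Kuznetsov and Polishchuk}\label{sec:conj}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The assertion about the components is Corollary~\ref{cor:block}. To obtain the decomposition, put
    \[
        \CC_i=\CA_{\floor{x_i},\floor{y_i}}(i),\qquad i=0,\ldots,l.
    \]
    Then $\CC_0=\CB_{p_0}$ by definition, and $\CC_l=\CA_{m,k}(l)=D^b(X)$ by Lemma~\ref{lm:diag}.

    Let $1\leq i\leq l$. The path is continuous and strictly increasing, and it meets no grid line
    between $p_{i-1}$ and $p_i$. So the open intervals $(x_{i-1},x_i)$ and $(y_{i-1},y_i)$ are non-empty
    and contain no integers, which gives
    \[
        \floor{x_{i-1}}=\ceil{x_i}-1,\qquad\floor{y_{i-1}}=\ceil{y_i}-1.
    \]
    Proposition~\ref{pr:step} for the point $p_i$, twisted by $\CO(i)$, is thus a semi-orthogonal
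    decomposition
    \begin{equation}\label{eq:chain}
        \CC_i=\left\langle\CC_{i-1},\CB_{p_i}(i)\right\rangle .
    \end{equation}
    Combining these for $i=1,\ldots,l$ proves the theorem.
\end{proof}

The refinement given in~\cite[Theorem~5.2]{Fon} follows at once.

\begin{corollary}
    Let $p=(x,y)$ be a point of $\Gamma$ with $x,y\notin\ZZ$, and let $q_0,\ldots,q_s$ be those of the
    points $p_i$ that lie to the right of $p$, in order. Then the subcategories
    $\CB_{q_0},\CB_{q_1}(1),\ldots,\CB_{q_s}(s)$ are semi-orthogonal, and the category they generate
    depends only on $p$.
\end{corollary}

\begin{proof}
    If $q_0=p_{i+1}$, then $\floor{x_i}=\floor{x}$ and $\floor{y_i}=\floor{y}$. Combining the
    decompositions~\eqref{eq:chain} with indices $i+1,\ldots,l$ and twisting by $\CO(-i-1)$, we get a
    semi-orthogonal decomposition
    \[
        D^b(X)=\left\langle\CA_{\floor{x},\floor{y}}(-1),\CB_{q_0},\CB_{q_1}(1),\ldots,\CB_{q_s}(s)\right\rangle .
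    \]
    The category in question is therefore the left orthogonal to $\CA_{\floor{x},\floor{y}}(-1)$.
\end{proof}

\begin{remark}
    The full exceptional collection we have obtained consists of the bundles $\Sigma^{\gamma}\CU^*$ with
    $\gamma\in\SM_{p_i}+i$, $i=0,\ldots,l$. It is strong as a whole, and not only within each component.
    To see this, take $\delta\in\SM_{p_i}+i$ and $\gamma\in\SM_{p_j}+j$ with $i\leq j$, and put
    $r=i-\floor{x_i}$. Since $\floor{x_i}$ grows by at most one at each step, $r\leq j-\floor{x_j}$.
    Thus $\gamma-r$ is a Young diagram and $\delta-r\in\You_{m,k}$. By Lemma~\ref{lm:prod}, every summand
    $\Sigma^\varepsilon\CU^*$ of
    $\Sigma^\gamma\CU^*\otimes\Sigma^\delta\CU\simeq\Sigma^{\gamma-r}\CU^*\otimes\Sigma^{\delta-r}\CU$
    has $\varepsilon_k\geq-m$. By the Borel--Bott--Weil theorem~\cite[Chapter~4]{Weyman}, such a bundle
    has no higher cohomology if $\varepsilon_k\geq 0$, and no cohomology at all if
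    $-m\leq\varepsilon_k<0$.
\end{remark}

\end{document}
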